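\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\def\Dd{\Delta}
\def\Om{\Omega}
\def\pp{\partial}
\def\R{\mathbb{R}}

\begin{document}

\title[A Regularity Criterion for Channel Flows]
{A Short Proof of a Regularity Criterion for Three-Dimensional
Channel Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao, Qin and Titi showed that a Navier--Stokes flow between two no-slip
plates stays regular as long as the gradient of the baroclinic part of
its vertical velocity $u_3$ is bounded in $L^2$. We give a short proof,
based on a single product inequality used twice. The proof needs only
that $\pp_3u_3$ be bounded in $L^2$.
\end{abstract}

\maketitle

\section{Introduction} \label{S-1}

Flow between two parallel plates is the basic model of turbulence in the
presence of walls. For finite energy flows in the channel
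$\Om=\R^2\times(-L,L)$, the velocity $u=(u_1,u_2,u_3)$ and the pressure
$p$ obey the Navier--Stokes equations
\begin{align}
&\pp_tu-\nu\Dd u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0
 &&\text{in }\Om, \label{NS1}\\
&u=0 &&\text{on }\pp\Om, \label{NS2}\\
&u(0,\cdot)=u_0 &&\text{in }\Om, \label{NS3}
\end{align}
with given viscosity $\nu>0$, force $f$ and initial velocity $u_0$.

The classical theory provides weak solutions for all time and strong
solutions for a short time (see, e.g., \cite{CF88}, \cite{Sohr}). In
domains without boundary, suitable bounds on $u_3$ or $\nabla u_3$ alone
prevent a strong solution from breaking down (see, e.g., \cite{He02},
\cite{KZ06}, \cite{Po03}, \cite{Zh02}). Cao, Qin and Titi \cite{CQT08}
obtained a criterion of this kind in the channel: a weak solution is
strong on $[0,T]$ if
\begin{equation}
\nabla\widetilde u_3\in L^\infty([0,T],L^2(\Om)), \label{CQT}
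\end{equation}
where the baroclinic mode $\widetilde u_3$ is the deviation of $u_3$
from its vertical average (see \eqref{AVG}). Their proof expands the
nonlinear term entry by entry and splits $u_3$ into its two modes. This
leaves three kinds of integrals, each with its own estimate, and a
further anisotropic Sobolev inequality is used to reach the full
gradient. Here we draw the same conclusion from the weaker condition
\begin{equation}
\pp_3u_3\in L^\infty([0,T],L^2(\Om)). \label{CON}
\end{equation}
No splitting is needed, and one product inequality (Lemma~\ref{L-PROD})
handles the nonlinear term in both steps of the proof.

The closest later results that we know of are for domains without
boundary. Cao and Titi \cite{CT11} treat
$\pp_3u_3\in L^\beta([0,T],L^\alpha(\R^3))$ for a range of exponents
with $\alpha>2$; see also \cite{FQ13b}. Condition \eqref{CON} is the
excluded endpoint of that range. In $\R^3$ it is covered by a theorem of
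Fang and Qian \cite{FQ13a}, who add an $L^q$ estimate for $u_3$ based on
Calder\'on--Zygmund bounds for the pressure. All three papers also test
the equation with $\Dd u$, which does not eliminate the pressure at a
no-slip wall. We have not found \eqref{CON} in the literature for the
channel.

We follow \cite{CQT08} in estimating first the horizontal gradient and
then the full gradient. Lemma~\ref{L-CANCEL} is known in $\R^3$ (see
\cite{CT11}), and the cancellation behind it appears in \cite{KZ06} and
\cite{CQT08}; we only write its proof compactly. Lemma~\ref{L-PROD} is
of a type familiar from the study of fluids with anisotropic viscosity
(cf.\ \cite{CDGG}). The simplification comes from the way it is applied.
It bounds $u_3$ by $\pp_3u_3$ and $\nabla_hu_3$, whereas \cite{CT11}
uses $\pp_3u_3$ and $u_3$. The factor $\nabla_hu_3$ need not be assumed
bounded, because it is part of the quantity being estimated, and the
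resulting differential inequality is linear in that quantity.

\vskip0.1in

We write $\pp_i=\pp/\pp x_i$, $\nabla_h=(\pp_1,\pp_2)$ and
$\Dd_h=\pp_1^2+\pp_2^2$. The norm and inner product of $L^2(\Om)$ are
$\|\cdot\|_2$ and $(\cdot,\cdot)$, and $C$ stands for an absolute
constant. The spaces $H$ and $V$ are the closures in $L^2(\Om)$ and
$H^1(\Om)$ of the divergence-free fields in $C_0^\infty(\Om)$. With $P$
the orthogonal projection onto $H$ and $A=-P\Dd$ the Stokes operator,
\eqref{NS1}--\eqref{NS3} becomes
\begin{equation}
\pp_tu+\nu Au=P\big(f-(u\cdot\nabla)u\big),\qquad u(0)=u_0. \label{EQ}
\end{equation}
A weak solution means, as usual, a Leray--Hopf solution: it belongs to
$C([0,T],H\text{-weak})\cap L^2([0,T],V)$ for every $T$, solves
\eqref{EQ} in $V'$, and satisfies
\begin{equation}
\|u(t)\|_2^2+2\nu\int_{t_0}^t\|\nabla u\|_2^2\,ds
\le\|u(t_0)\|_2^2+2\int_{t_0}^t(f,u)\,ds \label{ENG}
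\end{equation}
for $t_0=0$, for almost every $t_0>0$, and for all $t\ge t_0$. It is
strong on $[0,T]$ if
\[
u\in C([0,T],V)\cap L^2([0,T],H^2(\Om)).
\]
In that case $\pp_tu\in L^2([0,T],H)$ and \eqref{ENG} is an equality.

We use the same two classical facts as \cite{CQT08} (see \cite{Hey80},
\cite{Se63} and \cite[Chapter V]{Sohr}). Let $u_0\in V$ and
$f\in L^\infty([0,\infty),L^2(\Om))$.
\begin{itemize}
\item[(1)] There are $T_*\in(0,\infty]$ and a solution of \eqref{EQ}
that is strong on $[0,t]$ for every $t<T_*$. If $T_*<\infty$, then
$\|\nabla u(t)\|_2$ is unbounded on $[0,T_*)$.
\item[(2)] Every weak solution with the same data agrees with this
solution on $[0,T_*)$.
\end{itemize}
We also need the Sobolev embedding
$\dot H^{1/2}(\R^2)\subset L^4(\R^2)$ (see \cite[Theorem 1.38]{BCD}),
that is,
\begin{equation}
\|g\|_{L^4(\R^2)}^2\le C\int_{\R^2}|\xi|\,|\widehat g(\xi)|^2\,d\xi,
\qquad g\in H^1(\R^2). \label{SOB}
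\end{equation}
Throughout, a hat denotes the Fourier transform in $(x_1,x_2)$.

\section{Global Existence of the Strong Solution} \label{S-2}

The baroclinic mode of $u_3$ is
\begin{equation}
\widetilde u_3=u_3-\frac1{2L}\int_{-L}^Lu_3\,dx_3. \label{AVG}
\end{equation}
The average does not depend on $x_3$, so $\pp_3\widetilde u_3=\pp_3u_3$.
Hence \eqref{CQT} implies \eqref{CON}, and we work with \eqref{CON} from
now on. We begin with the product inequality.

\begin{lemma} \label{L-PROD}
If $\phi\in H_0^1(\Om)$ and $\psi\in H^1(\Om)$, then
\[
\|\phi\,\psi\|_2^2\le
C\,\|\pp_3\phi\|_2\,\|\nabla_h\phi\|_2\,\|\psi\|_2\,\|\nabla_h\psi\|_2 .
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may take $\phi\in C_0^\infty(\Om)$. Then
$|\widehat\phi(\xi,x_3)|^2\le
2\int_{-L}^L|\widehat\phi|\,|\pp_3\widehat\phi|\,dz$ for all $\xi$ and
$x_3$. So \eqref{SOB}, the Cauchy--Schwarz inequality and Plancherel's
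theorem give
\begin{align*}
\sup_{x_3}\|\phi(\cdot,x_3)\|_{L^4(\R^2)}^2
&\le C\int_{-L}^L\int_{\R^2}
|\xi|\,|\widehat\phi|\,|\pp_3\widehat\phi|\,d\xi\,dz
\le C\,\|\nabla_h\phi\|_2\,\|\pp_3\phi\|_2,\\
\int_{-L}^L\|\psi(\cdot,x_3)\|_{L^4(\R^2)}^2\,dx_3
&\le C\int_{-L}^L\int_{\R^2}|\xi|\,|\widehat\psi|^2\,d\xi\,dx_3
\le C\,\|\nabla_h\psi\|_2\,\|\psi\|_2 .
\end{align*}
By H\"older's inequality on each horizontal plane, $\|\phi\psi\|_2^2$ is
at most the product of the two left-hand sides.
\end{proof}

Applying the lemma to components, we may take $\phi$ and $\psi$ to be
vectors or matrices. The next lemma is the only place where the
structure of the nonlinearity enters, apart from the energy balance.

\begin{lemma} \label{L-CANCEL}
If $u\in V\cap H^2(\Om)$, then
\[
\big|\big((u\cdot\nabla)u,\Dd_hu\big)\big|
\le C\,\|u_3\nabla u\|_2\,\|\nabla\nabla_hu\|_2 .
\]
\end{lemma}

\begin{proof}
Integrate by parts horizontally. Since
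$((u\cdot\nabla)\pp_lu,\pp_lu)=0$,
\[
\big((u\cdot\nabla)u,\Dd_hu\big)=-\int_\Om S\,dx,\qquad
S=\sum_{l=1}^2\sum_{j,k=1}^3\pp_lu_j\;\pp_ju_k\;\pp_lu_k .
\]
Every term of $S$ with $j=3$ or $k=3$ contains a factor $\pp_lu_3$ with
$l\le2$. The other terms add up to $G^2:G$, where $G$ is the $2\times2$
matrix $(\pp_ju_k)_{j,k\le2}$ and the colon is the entrywise inner
product. Now $G^2=(\operatorname{tr}G)G-(\det G)I$ by the
Cayley--Hamilton theorem, and $\operatorname{tr}G=-\pp_3u_3$, so
\[
G^2:G=-\pp_3u_3\,\big(|G|^2-\det G\big).
\]
Thus $S=\sum_{i=1}^3(\pp_iu_3)\,Q_i$, where $Q_1,Q_2$ are quadratic
forms in $\nabla u$ and $Q_3$ is a quadratic form in $\nabla_hu$. In
particular $|\pp_iQ_i|\le C|\nabla u|\,|\nabla\nabla_hu|$ for each $i$.
Since $u_3\in H_0^1(\Om)$, a second integration by parts produces no
boundary term, and
\[
\Big|\int_\Om S\,dx\Big|
=\Big|\int_\Om u_3\sum_{i=1}^3\pp_iQ_i\,dx\Big|
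\le C\,\|u_3\nabla u\|_2\,\|\nabla\nabla_hu\|_2 .\qedhere
\]
\end{proof}

\begin{theorem} \label{T-MAIN}
Let $u$ be a weak solution of \eqref{EQ} on $[0,\infty)$, with
$u_0\in V$ and $f\in L^\infty([0,\infty),L^2(\Om))$, and let $T>0$. If
\[
M:=\|\pp_3u_3\|_{L^\infty([0,T],L^2(\Om))}<\infty,
\]
then $u$ is strong on $[0,T]$. In particular, this holds whenever
$\nabla\widetilde u_3\in L^\infty([0,T],L^2(\Om))$.
\end{theorem}

\begin{proof}
By facts (1) and (2), $u$ is strong on $[0,t]$ for every $t<T_*$, and we
must show that $T_*>T$. Assume instead that $T_*\le T$. We shall bound
$\|\nabla u\|_2$ on $[0,T_*)$, contradicting (1). All times below lie in
this interval.

Let $F=\|f\|_{L^\infty([0,\infty),L^2(\Om))}$. The energy equality gives
$\|u(t)\|_2\le\|u_0\|_2+Ft$, and then
\begin{equation}
\int_0^t\|\nabla u\|_2^2\,ds\le
K_1:=\frac{(\|u_0\|_2+FT)^2}{2\nu}. \label{K1}
\end{equation}

We first estimate the horizontal gradient. The space $H$ is closed and
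invariant under horizontal translations. Hence, for almost every $t$, it
contains $\Dd_hu$, which is an $L^2$ limit of difference quotients of
$u$. Also $(\Dd u,\Dd_hu)=\|\nabla\nabla_hu\|_2^2$, by Plancherel's
theorem and an integration by parts in $x_3$, as $\widehat u$ vanishes
at $x_3=\pm L$. We test \eqref{EQ} with $-\Dd_hu$ and apply
Lemma~\ref{L-CANCEL}, followed by Lemma~\ref{L-PROD} with $\phi=u_3$ and
$\psi=\nabla u$:
\begin{align*}
\frac12\frac d{dt}\|\nabla_hu\|_2^2&+\nu\|\nabla\nabla_hu\|_2^2
=\big((u\cdot\nabla)u-f,\Dd_hu\big)\\
&\le C\big(F+\|u_3\nabla u\|_2\big)\|\nabla\nabla_hu\|_2\\
&\le CF\|\nabla\nabla_hu\|_2
+C\big(M\|\nabla_hu\|_2\|\nabla u\|_2\big)^{1/2}
\|\nabla\nabla_hu\|_2^{3/2}.
\end{align*}
Young's inequality turns this into
\[
\frac d{dt}\|\nabla_hu\|_2^2+\nu\|\nabla\nabla_hu\|_2^2
\le\frac{CF^2}{\nu}
+\frac{CM^2}{\nu^3}\,\|\nabla u\|_2^2\,\|\nabla_hu\|_2^2 .
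\]
By \eqref{K1} and Gronwall's inequality,
\begin{equation}
\|\nabla_hu(t)\|_2^2+\nu\int_0^t\|\nabla\nabla_hu\|_2^2\,ds\le
K_2:=\Big(\|\nabla u_0\|_2^2+\frac{CF^2T}{\nu}\Big)e^{CM^2K_1/\nu^3}.
\label{K2}
\end{equation}

For the full gradient we test \eqref{EQ} with $Au$, absorb $Au$ by
Young's inequality, and apply Lemma~\ref{L-PROD} again, now with
$\phi=u$ and $\psi=\nabla u$:
\[
\frac d{dt}\|\nabla u\|_2^2
\le\frac1{2\nu}\|f-(u\cdot\nabla)u\|_2^2
\le\frac{F^2}{\nu}
+\frac C\nu\,\|\nabla_hu\|_2\,\|\nabla\nabla_hu\|_2\,\|\nabla u\|_2^2 .
\]
By \eqref{K1}, \eqref{K2} and the Cauchy--Schwarz inequality,
$\int_0^t\|\nabla_hu\|_2\|\nabla\nabla_hu\|_2\,ds\le(K_1K_2/\nu)^{1/2}$.
Gronwall's inequality therefore yields
\[
\|\nabla u(t)\|_2^2\le\Big(\|\nabla u_0\|_2^2+\frac{F^2T}{\nu}\Big)
e^{C(K_1K_2/\nu^3)^{1/2}},\qquad 0\le t<T_*,
\]
which is the desired contradiction.
\end{proof}

\end{document}
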